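# Drawing Gene Trees Inside Species Trees: One Crossing Is Easy, Two Are Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klawitter, Klesen, Niederer and Wolff proved that minimizing crossings in a drawing of a gene tree inside a species tree is NP-hard, whether the species order is variable (VTT) or fixed (FTT). Their reductions need unboundedly many species and crossings. We show that VTT is NP-complete for a budget of two crossings, while a budget of one can be decided in polynomial time. Both problems are NP-complete with only two species and a budget of four crossings. We also give approximation algorithms with ratios $O(\log n)$ for FTT and $O(\log^{3/2}n)$ for VTT.

## 1. Introduction

### The problems

We use the rectangular style of [6]. The input consists of rooted binary trees $S$ (the species tree) and $T$ (the gene tree), and a surjection from the $n$ leaves of $T$ to the leaves of $S$, called *species*. Vertices have heights $h$, which are zero at the leaves and increase towards the root. The lowest common ancestor of two gene leaves in different species is higher than that of their species. We assume that the inner vertices of $T$ have distinct heights, so horizontal segments never overlap.

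Write $p(v)$ for the parent of $v$ and $T(v)$ for the subtree rooted at $v$. The leaf set of $T(v)$ is the *clade* of $v$. A vertex is *pure* if its clade lies in one species, and *mixed* otherwise. An order $\pi$ of the gene leaves is *admissible* if

- the gene leaves belonging to any subtree of $S$ are consecutive, and
- the clade of every pure vertex is consecutive.

In FTT the species must also appear in a prescribed order.

The leaves are placed at unit spacing in the order $\pi$. An inner vertex $u$ with children $u_1,u_2$ has coordinate
$$x(u)=\tfrac12\bigl(x(u_1)+x(u_2)\bigr).$$
It is drawn as a horizontal segment from $x(u_1)$ to $x(u_2)$ at height $h(u)$, joined to its children by vertical segments.

An *event* is a pair $(u,w)$ with $h(w)<h(u)<h(p(w))$. It is a *crossing* if $x(w)$ lies strictly between $x(u_1)$ and $x(u_2)$. Let $\operatorname{cr}(\pi)$ be the number of crossings. This is the objective of the integer program in [6], where overlapping vertical segments are separated afterwards by small shifts. VTT and FTT ask whether some admissible $\pi$ has $\operatorname{cr}(\pi)\le k$.

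### Previous results

Klawitter et al. [6] proved both problems NP-complete by reductions from Max-Cut, in which both $k$ and the number of species grow with the input. They also gave a linear-time test for $k=0$, an integer program, and heuristics without approximation guarantees. To our knowledge these are the best previous results.

Two related models are tractable when there are few crossings. Binary tanglegram layout is fixed-parameter tractable in the number of crossings [3]. Klawitter and Zink [7] study tree drawings with columns, where leaves have arbitrary heights and parents need not be centred. They prove hardness for two columns, and show that one hard variant is fixed-parameter tractable in the number of crossings plus the degree.

### New results

**Theorem 1.** VTT and FTT are solvable in polynomial time for $k\le1$.

**Theorem 2.** For every fixed $k\ge2$, VTT is NP-complete, even with one gene leaf per species.

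**Theorem 3.** For every fixed $k\ge4$, FTT and VTT are NP-complete, even with two species.

**Theorem 4.** FTT has a deterministic polynomial-time $14(1+\lceil\log_2 n\rceil)$-approximation. VTT has a randomized polynomial-time $O(\log^{3/2}n)$-approximation.

Theorems 1 and 2 determine the complexity of VTT for every fixed budget. The number of species in Theorem 3 is optimal, since one species needs no crossings. Unless P = NP, neither problem can be solved in time $n^{f(k,s)}$ for any function $f$, where $s$ is the number of species. Nor can VTT be approximated within a factor below $3/2$, or two-species FTT within a factor below $5/4$. We leave FTT with $k\in\{2,3\}$ open.

The hardness results do not depend on how overlaps are resolved. Our yes-instances have solutions without overlapping vertical segments, and the crossings in no-instances survive small shifts. As in [6], hardness carries over to the proportional style by taking the rectangle widths as population sizes.

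The idea behind the reductions is that the midpoint rule performs arithmetic with exponential precision, and one crossing can test one inequality.

## 2. The pair forest

A non-root vertex $v$ is *alive* at time $t$ if $h(v)\le t<h(p(v))$. A *pair* is a set of two vertices that are alive at a common time. Every pair either consists of two leaves or is an event in exactly one of its two orders.

Declare $\{u_1,w\}$ and $\{u_2,w\}$ to be the children of the event $(u,w)$. This makes the $O(n^2)$ pairs into a forest, the *pair forest*. Indeed, a pair $\{v,w\}$ with $h(p(v))<h(p(w))$ has the unique parent $(p(v),w)$, and sibling pairs are the roots. The leaves below $\{v,w\}$ are the pairs consisting of a leaf of $T(v)$ and a leaf of $T(w)$.

Given $\pi$, put $d(v,w)=x(v)-x(w)$. For every event,
$$d(u,w)=\tfrac12\bigl(d(u_1,w)+d(u_2,w)\bigr).\tag{1}$$
The event is a crossing exactly when the two summands have strictly opposite signs.

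**Lemma 5.** If no crossing lies at or below $\{v,w\}$ in the pair forest, then the clade of $v$ lies entirely on one side of the clade of $w$. In particular, $d(v,w)\neq0$.

*Proof.* This is clear for leaf pairs. At an event it holds for both children by induction, and the two sides agree because the event is not a crossing. ∎

A *signing* assigns values $\sigma(v,w)=-\sigma(w,v)\in\{\pm1\}$ to all pairs. Such pair variables are standard for level planarity [8]. The forest edge from $(u,w)$ to $\{u_i,w\}$ is *discordant* if $\sigma(u,w)\ne\sigma(u_i,w)$. The *cost* of $\sigma$ is its number of discordant edges. A signing *extends* $\pi$ if $\sigma=\operatorname{sgn}d$ on all leaf pairs.

**Lemma 6.** Every order $\pi$ is extended by a signing with $\sigma d\ge0$ on all pairs, in which each crossing has exactly one discordant child edge and no other edge is discordant.

*Proof.* Work downwards in the pair forest. If $d\ne0$, use its sign. If $d=0$, make the edge to the parent concordant, or choose arbitrarily at a root. At a crossing the children have opposite signs. At any other event, (1) shows that each child has either $d=0$ or the same strict sign of $d$ as the event. ∎

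## 3. One crossing: proof of Theorem 1

Fix an event $e=(u,w)$ as the candidate crossing. Impose the following equations on a signing.

**(a)** All forest edges, except possibly the two child edges of $e$, are concordant.

**(b)** For each set $I$ that admissibility requires to be consecutive, $\sigma(a,c)=\sigma(b,c)$ for all leaves $a,b\in I$ and $c\notin I$. For FTT, the signs between leaves of different species are also prescribed.

**(c)** $\sigma(u_1,w)=\sigma(w,u_2)=\sigma(u_1,u_2)$, and $\sigma(w,z)=\sigma(u,z)$ for every other vertex $z$ alive at time $h(u)$.

*Every solution extends an admissible order.* Sweep downwards from the two children of the root. We claim that $\sigma$ linearly orders the alive vertices at all times. When we pass a vertex other than $u$, it is replaced by its two children. By (a), they compare to all other alive vertices as their parent did, so the order stays linear.

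When we reach $u$, the vertices $u$ and $w$ are adjacent in the order by (c). By (a) and (c), they are replaced by $u_1,w,u_2$, in this order or its reverse. At time zero we obtain a leaf order $\pi$, which is admissible by (b).

*If also $\sigma(u,w)d(u,w)\ge0$, then $\operatorname{cr}(\pi)\le1$.* The inequality $\sigma d\ge0$ holds at the leaf pairs and at $e$. By (a) and (1), it propagates upwards to all pairs. So at every event other than $e$, the two children have weakly the same sign of $d$.

*Conversely,* suppose $e$ is the only crossing of an admissible order. The signing of Lemma 6 satisfies (a), (b) and $\sigma(u,w)d(u,w)\ge0$. By Lemma 5, the vertices alive just before time $h(u)$ have distinct coordinates. Among them, only $w$ lies between $u_1$ and $u_2$. This gives (c).

It remains to find a solution that satisfies the inequality. Try both values of $\sigma(u,w)$. All equations have the form $y=\pm y'$ or $y=\pm1$. By propagating along connected components, we either detect inconsistency or parametrize all solutions by independent signs. Up to a common translation, each leaf $a$ has coordinate
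$$x(a)=\tfrac12\sum_{b\ne a}\sigma(a,b).$$
Thus $d(u,w)$ is an affine function of the independent signs, with dyadic coefficients of $O(n)$ bits. We maximize $\sigma(u,w)d(u,w)$ by choosing each sign separately.

We do this for all $O(n^2)$ events. For zero crossings, the same argument applies with no exceptional event, no condition (c) and no inequality. ∎

## 4. Computing with midpoints

Both problems are in NP, since all coordinates have $O(n)$ bits. We reduce from the following problem.

> **2-in-4-SAT.** Given four-element subsets $C_1,\dots,C_q$ of a set of $\nu$ variables, are there signs $\varepsilon_j\in\{\pm1\}$ with $\sum_{j\in C_r}\varepsilon_j=0$ for all $r$?

This is NP-complete by Schaefer's theorem [9], since the relation "exactly two of four" is not 0-valid, 1-valid, Horn, dual Horn, affine or bijunctive. Repeated variables within a clause can be eliminated: the clauses $\{y,a,b,c\}$ and $\{y',a,b,c\}$, with fresh $a,b,c$, express $y=y'$. We assume that $q\ge1$ and that the clauses are distinct. We may add unused variables.

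### 4.1 Programs

A *block* is a gene tree with at least six leaves, coloured red or blue. A *program* builds $T$ from blocks using two registers $P$ and $Q$, each holding a vertex. It has three kinds of step.

- *Create* a register: give the roots of a new red block and a new blue block a common parent, and store that parent.
- Let a register *absorb* a new block: give the stored vertex and the block's root a common parent, and store that parent.
- *Join* the two stored vertices to form the root of $T$.

The first step creates $P$, one later step creates $Q$, and the last step is the join. The vertex made in step $i$ has height $i$. The inner vertices of the blocks used in step $i$ have distinct heights in $(i-\frac12,i)$. All inner nodes of $S$ have heights below $\frac12$, so the input is valid.

In both reductions, the root of $S$ separates red from blue, and every admissible order keeps each block consecutive. By symmetry, red is on the left. An order is *canonical* if the blocks of each colour appear in order of use, going outwards from the colour boundary. Our species trees will allow this arrangement, with independent choices inside the blocks.

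The next lemma uses blocks in the same way as the thick expanded leaves of [6].

**Lemma 7.** Every admissible order with at most five crossings is canonical.

*Proof.* Otherwise, take the first step that uses a block $A$ which is not the innermost unused block of its colour. Some block used later lies between $A$ and the other child of the new vertex. All its leaves are still alive, which gives at least six crossings. ∎

From now on we consider canonical orders. Give each leaf a unit cell centred on it. The cells of the blocks used so far form an interval, whose ends are the red and blue *frontiers*. The registers lie inside this interval, and unused blocks lie outside it. Hence every crossing is either internal to a block or is a *step crossing*, between the vertex made in a step and the vertex in the other register.

We also write $P,Q$ for the coordinates of the registers, and put $D=Q-P$. Once $Q$ exists, an absorption is *positive* if $Q$ absorbs a blue block or $P$ absorbs a red block, and *negative* otherwise. The creation of $Q$ also counts as positive. A *phase* is a maximal run of steps of the same sign $s\in\{\pm1\}$. The phase *passes* if $sD\ge0$ after its first step, and *passes strictly* if $sD>0$.

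**Lemma 8.** Suppose there are $k$ phases, the last with at least two steps and all others with at least three. Then there are at least $k$ step crossings, with equality exactly when all phases pass.

*Proof.* The creation of $Q$ is always a crossing. An absorption of sign $s$ is a crossing exactly when $sD<0$ before it. If it is not a crossing, then $sD>0$ after it.

So the crossings of a phase form a prefix of that phase. If the prefix is proper, the next phase begins with a crossing. A phase without crossings is therefore directly preceded by a phase with at least three, and if such a phase exists the total exceeds $k$.

Thus the total is at least $k$, and it equals $k$ exactly when no phase has a crossing in its second step. This is the condition that all phases pass. ∎

If all phases pass strictly, $D$ is never zero. If the blocks are also crossing-free, then no vertical segments overlap.

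### 4.2 Offsets

The *offset* of a subtree with consecutive leaves is the coordinate of its root minus the centre of its interval. Suppose its two child subtrees are consecutive, with $n_1,n_2$ leaves and offsets $o_1,o_2$. Then its offset is
$$\frac{o_1+o_2}{2}\pm\frac{n_1-n_2}{4},\tag{2}$$
with the plus sign when the first child is on the left.

For powers of two $w,w'$, let $[w]$ be the complete binary tree with $w$ leaves, and let $[w,w']$ join $[w]$ and $[w']$ under a new root. When all clades are consecutive, $[w]$ has offset $0$ and $[w,w']$ has offset $\pm(w-w')/4$.

We will also use the following recurrence. Suppose a vertex lies at distance $\lambda$ inside one end of an interval. Append at that end a subtree with $w$ leaves and offset $o$, measured inwards, and join it to the vertex. The new vertex lies at distance
$$\lambda'=\frac\lambda2+\frac{3w}4+\frac o2\tag{3}$$
from the new end.

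A *$t$-comb* starts with a caterpillar on at least four leaves and joins $t$ copies of $[4]$ to it, one at a time. Consider its orders with all clades consecutive. By (2), the root is furthest right when every new piece is appended on the right. In that order, (3) puts the caterpillar's root at a distance $\lambda\in[\frac12,\frac32)$ from its right end. It puts the comb's root at distance $6-(6-\lambda)2^{-t}$ from the comb's right end. So in any such order the root lies at
$$(\text{right end})-6+\eta,\qquad \eta\le\eta_{\max},\qquad 4\cdot2^{-t}<\eta_{\max}<6\cdot2^{-t},$$
and $\eta_{\max}$ is attained.

### 4.3 The comparator

Suppose $N$ leaves have been used, where $N$ is even and $N\ge8t$. The *comparator* $\mathrm{Cmp}(t)$ consists of four steps:

1. $Q$ absorbs a blue $[8]$.
2. $Q$ absorbs a blue $[8]$.
3. $P$ absorbs a red $[8]$.
4. $P$ absorbs a blue $t$-comb with $N/2+6$ leaves.

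Let the frontiers before the comparator be $f-N$ and $f$. The four block roots lie at
$$f+4,\qquad f+12,\qquad f-N-4,\qquad f+16+N/2+\eta.$$
The new register values are therefore
$$Q'=\frac Q4+\frac{3f}4+7,\qquad P'=\frac P4+\frac{3f}4+7+\frac\eta2.\tag{4}$$

We always place a comparator directly after the first step of a positive phase. Its last step then starts a negative phase. By (4), $Q'-P'=D/4-\eta/2$, which gives the following.

**Lemma 9.** Let $D=Q-P$ just before the comparator. If both phases pass, then $0\le D\le2\eta<12\cdot2^{-t}$. If $0<D\le8\cdot2^{-t}$, then both pass strictly for $\eta=\eta_{\max}$. ∎

## 5. VTT with two crossings

Assume that $\nu\ge4$ is a power of two, and number the variables $1,\dots,\nu$. Put $L=2q+2$, and define
$$A_j=\sum_{r:\,j\in C_r}16^r\quad(j\le\nu),\qquad A_{\nu+1}=1,\qquad A_{\nu+2}=\dots=A_{2\nu}=0.$$
Each $A_j$ has the form $\sum_{i=0}^{L-1}b_i4^i$ with $b_i\in\{0,1\}$. Every gene leaf will be its own species.

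**Items.** The *item* $I_j$ is a gene tree built from a single leaf $z_j$. For $i=0,\dots,L-1$, join $[2]$ and then $[1]$ if $b_i=0$, and join $[1]$ and then $[2]$ if $b_i=1$. Every item has $3L+1$ leaves.

In the species tree of $I_j$, the species of $z_j$ is a child of the root. The other child is any binary tree that admits the remaining leaves in their order of attachment. Thus $z_j$ is always at an end of the item.

If the item is crossing-free, all its clades are consecutive by Lemma 5. The pieces then appear in order of attachment, going away from $z_j$. Both directions are possible.

By (3), digit $b_i$ changes the distance from the growing end from $\lambda$ to $\lambda/4+3/2+3b_i/8$. Starting from $1/2$, the final distance is $2+\frac32 4^{-L}(A_j-1)$. Subtracting this from $(3L+1)/2$, the offset of a crossing-free item is
$$\varepsilon_j\cdot\tfrac32\,4^{-L}(H-A_j),\qquad H=(L-1)4^L+1,$$
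where $\varepsilon_j=\pm1$ records its direction.

**The instance.** Join $I_1,\dots,I_\nu$ by a complete binary tree, in both $T$ and $S$, to form a red block. Form a blue block from the other $\nu$ items in the same way. Define $t$ by $2^t=4\nu4^L$. The program is:

1. Create $P$ from two copies of $[8]$.
2. Create $Q$ from the two blocks of items.
3. Run $\mathrm{Cmp}(t)$.
4. Let $Q$ absorb a red $[8]$, and join.

The comparator is well defined, because $N=16+2\nu(3L+1)$ is even and is at least $8t=16+8\log_2\nu+16L$.

Every other block has a copy of its gene tree as its species tree, so its clades are consecutive. The red subtree of $S$ joins the species trees of the red blocks one at a time, in order of use. The blue subtree is built likewise.

**Correctness.** There are two phases. By Lemmas 7 and 8, an admissible order has at most two crossings exactly when it is canonical, its blocks are crossing-free, and both phases pass.

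Put the origin at the colour boundary. Before the comparator, $P=0$. By (2), $Q$ is the mean of the $2\nu$ item offsets. Hence $D=3\cdot2^{-t}Z$, where
$$Z=H\sum_{j=1}^{2\nu}\varepsilon_j-\sum_{r=1}^q16^rs_r-\varepsilon_{\nu+1},\qquad s_r=\sum_{j\in C_r}\varepsilon_j.$$

If both phases pass, Lemma 9 gives $0\le Z<4$. Since $H>16^{q+1}$ and $\sum_jA_j<5\cdot16^q$, this forces $\sum_j\varepsilon_j=0$. Then $\sum_r16^rs_r$ is a multiple of $16$ of absolute value below $5$, so it is zero. As $|s_r|\le4$, every $s_r$ is zero, and the formula is satisfied.

Conversely, take a satisfying assignment, negated if necessary so that $\varepsilon_1=1$. Set $\varepsilon_{\nu+j}=-\varepsilon_j$. Then $Z=1$, and Lemma 9 lets both phases pass strictly. This proves Theorem 2 for $k=2$.

## 6. Two species and four crossings

Now red and blue are the only species, so VTT and FTT coincide up to reflection. Blocks are pure, and their admissible internal orders are exactly those with all clades consecutive.

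We load into $P$ a number made of several groups of digits, each of which checks one constraint. The first comparator forces $Q$ to be a copy of this number. We then shift $Q$ by one group. The second comparator forces all groups to be equal.

### 6.1 Rows

Number the variables $0,\dots,\nu-1$, and assume that $\nu$ exceeds a sufficiently large absolute constant. Put $\delta_j=64^{2j}$ and $\beta_j=64^{2j+1}$. For each $j<\nu$, define six *weights*, with indices $6j,\dots,6j+5$:
$$\delta_j,\qquad \beta_j-\delta_j,\qquad\text{and four copies of }\beta_{j+1}-\beta_j.$$
Each has the form $2^A-2^B$ with $12j\le B<A\le12j+18$.

A *row* is a set of indices. Its *values* are the sums of its weights, with an arbitrary sign on each weight. We use $R=q+1$ rows.

- The *assignment row* contains exactly the weights $\delta_j$.
- The row of a clause $C$ contains $\delta_j$ for $j\notin C$ and $\beta_j-\delta_j$ for $j\in C$. For every $j$, it also contains $|C\cap\{0,\dots,j\}|$ copies of $\beta_{j+1}-\beta_j$.

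**Lemma 10.** The rows have a common value if and only if the formula is satisfiable.

*Proof.* The values of the assignment row are the sums $V=\sum_j\varepsilon_j\delta_j$. We show that $V$ is a value of the row of $C$ exactly when $\sum_{j\in C}\varepsilon_j=0$.

Suppose it is a value. Expand the difference of the two expressions in the $\delta_j$ and $\beta_j$. All coefficients have absolute value at most $9<64$, so they all vanish. Thus $\beta_j-\delta_j$ has sign $-\varepsilon_j$ for $j\in C$. Adding the coefficients of all the $\beta_j$ gives $\sum_{j\in C}\varepsilon_j=0$.

Conversely, suppose this sum is zero. Give $\delta_j$ the sign $\varepsilon_j$, and give $\beta_j-\delta_j$ the sign $-\varepsilon_j$. Give the copies of $\beta_{j+1}-\beta_j$ the signs $-\varepsilon_i$ for $i\in C$ with $i\le j$. All $\beta$-terms cancel, leaving $V$. ∎

### 6.2 Loading the rows

Put $M=12\nu+40$. To *load* a row, $P$ absorbs $M$ red blocks, as follows. For $i=0,\dots,6\nu-1$, write weight $i$ as $2^A-2^B$ and put
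$$a=A-2i+14,\qquad b=B-2i+14.$$
Then $4\le b<a\le32$.

- If $i$ is in the row, absorb $[2^a,2^b]$ and then $[2^{b-1}]$.
- Otherwise, absorb $[2^a]$ and then $[2^b]$.

Finish the row by absorbing $40$ copies of $[8]$.

Let $X+12$ be the distance of $P$ from the red frontier. Let $w_l$ and $o_l$, for $0\le l<M$, be the sizes and offsets of these blocks. By (3), loading the row changes $X$ to $2^{-M}(X+4\rho)$, where
$$4\rho=\sum_{l=0}^{M-1}2^l\left(\tfrac32w_l-12+o_l\right).$$
Each bracket is a multiple of $4$ in $[0,2^{34}]$, and the last $40$ brackets vanish. So $\rho$ is an integer with $0\le\rho<2^{M-8}$.

In both cases above, $w_{2i}+2w_{2i+1}=2^a+2^{b+1}$. The only nonzero offsets come from indices $i$ in the row, for which $2^{2i}o_{2i}=\pm2^{12}(2^A-2^B)$. Therefore
$$\rho=\kappa+2^{10}V,\tag{5}$$
where $\kappa$ is the same for all rows, and $V$ ranges over exactly the values of this row.

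The program begins by creating $P$ from two copies of $[8]$, so initially $X=-4$. It then loads all $R$ rows. Call the resulting integers $\rho_R,\dots,\rho_1$, in order of loading. From now on $X$ denotes the final value:
$$\frac X4=\sum_{r=1}^R\rho_r2^{-Mr}-2^{-MR},\qquad |X|<1.$$
Put $\tau=2^{-M(R-1)}$. Then
$$(2^M-1)\frac X4=\rho_1+E-\theta\tau,\tag{6}$$
where
$$E=\sum_{r=1}^{R-1}(\rho_{r+1}-\rho_r)2^{-Mr},\qquad \theta=1+(\rho_R-1)2^{-M}\in(\tfrac12,\tfrac32).$$

Since $|\rho_{r+1}-\rho_r|<2^{M-8}$, we have $|E|<1/4$, and $E=0$ exactly when all the $\rho_r$ are equal. By (5), $E$ is a multiple of $2^{10}\tau$. Consequently:

**(∗)** If the $\rho_r$ are not all equal, then $(2^M-1)X/4$ is at distance at least $1000\tau$ from every integer.

### 6.3 Copying, shifting and comparing

Let $N_0$ be the number of leaves used so far. It is a multiple of $8$, it is at least $8MR$, and it is $O(MR)=O(\nu^5)$. Let $W$ be the least power of two with $W\ge4N_0$. Put
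$$m=M-1,\qquad J=W+6-12m,\qquad t_1=MR+4,\qquad t_2=MR.$$
Then $J\ge2N_0\ge8t_1$ and $J\equiv2\pmod4$. The program continues:

1. Create $Q$ from a red and a blue caterpillar, each with $J$ leaves.
2. Run $\mathrm{Cmp}(t_1)$.
3. Let $Q$ absorb $m$ red copies of $[4,2]$.
4. Let $Q$ absorb a blue $[W]$.
5. Run $\mathrm{Cmp}(t_2)$.
6. Let $Q$ absorb a red $[8]$, and join.

Before the first comparator, the number of used leaves is $N_1=N_0+2J$, a multiple of $4$. Before the second it is $3N_1/2+30+6m+W$, which is even. So both comparators are well defined, and the instance has polynomial size.

There are four phases. They begin with the creation of $Q$, the first comb, the block $[W]$ and the second comb. By Lemmas 7 and 8, an admissible order has at most four crossings exactly when it is canonical and all four phases pass.

**Coordinates.** Put the origin $12$ units to the right of the red frontier just after loading. Then $P=X$, and the frontiers are $-12$ and $N_0-12$. After item 1 the frontiers are $-c$ and $f$, where
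$$c=J+12,\qquad f=N_0-12+J.$$
Let $Y$ be the initial coordinate of $Q$.

**Lemma 11.** For every choice made during loading, the two caterpillars can be ordered so that $0<Y-X\le8\cdot2^{-t_1}$.

*Proof.* By (2),
$$Y=\frac{N_0}2-12+\sum_{i=3}^J(\pm g_i\pm g_i),\qquad g_i=(i-2)2^{i-J-3},$$
with independent signs. Aim at the target $X+4\cdot2^{-t_1}$. Its distance from $N_0/2-12$ is at most $N_0/2\le3g_J$.

An error of absolute value at most $3g_i$ can be reduced to at most $g_i$ by choosing the $i$-th term from $\{-2g_i,0,2g_i\}$. Moreover, $g_i\le3g_{i-1}$ for $i\ge5$. Make these choices for $i=J,\dots,4$, and choose $0$ for $i=3$. The final error is at most $g_4=2^{2-J}\le2^{-t_1}$. ∎

Let $\eta$ be the parameter of the first comb. By (4), after item 2 the registers are
$$Q_1=\frac Y4+\frac{3f}4+7,\qquad P_1=\frac X4+\frac{3f}4+7+\frac\eta2.$$
The frontiers are now $-c-8$ and $f+22+(c+f)/2$.

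The block $[4,2]$ has six leaves and offset $o=\pm\frac12$, so (3) reads $\lambda'-9=(\lambda-9+o)/2$. After item 3, $Q$ therefore equals
$$Q_2=1-c-6m+2^{-m}\left(Q_1+c-1+\frac z2\right).$$
Here $z=\sum_{i=0}^{m-1}\pm2^i$ ranges over all odd integers with $|z|<2^m$.

Since $W=c-18+12m$, the root of $[W]$ lies at $3f/2+c+13+6m$. After item 4, $Q$ equals
$$Q_3=\frac{3f}4+7+2^{-M}\left(\frac Y4+G\right),\qquad G=\frac{3f}4+c+6+\frac z2.$$
As $f\equiv2\pmod4$ and $z$ is odd, $G$ is an integer. It can be any integer at distance less than $2^{M-2}$ from $3f/4+c+6$. The latter number is $O(\nu^5)$. So for large $\nu$, the possible values of $G$ include every integer in $[0,2^{M-8})$.

The second comparator receives $D=Q_3-P_1$, which satisfies
$$2^MD=G-(2^M-1)\frac X4+\zeta,\qquad \zeta=\frac{Y-X}4-2^m\eta.\tag{7}$$
If the first two phases pass, then $0\le Y-X\le2\eta<12\cdot2^{-t_1}$ by Lemma 9. In that case
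$$|\zeta|\le2^m\eta<3\cdot2^{M-t_1}<\tau/4.\tag{8}$$

**Soundness.** Suppose all phases pass. Lemma 9 for the second comparator gives $0\le2^MD<12\tau$. By (7) and (8), $(2^M-1)X/4$ is within $13\tau$ of the integer $G$. By (∗), all the $\rho_r$ are equal. By (5) and Lemma 10, the formula is satisfiable.

**Completeness.** Suppose the formula is satisfiable. Load a common value in all rows, so that $E=0$. By Lemmas 11 and 9, we can make the first two phases pass strictly. Choose $z$ so that $G=\rho_1$. By (6), (7) and (8),
$$2^MD=\theta\tau+\zeta\in(0,2\tau).$$
Thus $0<D<2\cdot2^{-t_2}$, and Lemma 9 lets the last two phases pass strictly. This proves Theorem 3 for $k=4$.

### 6.4 Larger budgets

The following operation passes from budget $k$ to budget $k+1$ in either reduction. Add a red and a blue complete binary tree, each with more than $k+1$ leaves and with all inner vertices higher than the old root $r$. Join the two new trees, and join the result to $r$. For Theorem 2, also make a copy of each new tree the sibling of the subtree of $S$ of its colour.

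If both new trees are outermost, the old drawing is unchanged and there is exactly one additional crossing. Otherwise, every leaf $a$ of one new tree has old leaves on both sides. By Lemma 5, there is a crossing at or below each pair $\{r,a\}$. These pairs have disjoint subtrees in the pair forest, so there are more than $k+1$ crossings.

Iterating this operation completes the proofs of Theorems 2 and 3. ∎

## 7. Approximation: proof of Theorem 4

We may assume that there are at least two species. We first show that a cheap signing guarantees few crossings.

**Lemma 12.** If a signing $\sigma$ of cost $K$ extends $\pi$, then $\operatorname{cr}(\pi)\le2K(1+\lceil\log_2n\rceil)$.

*Proof.* Put $y=\sigma d$ on each pair. Then $y\ge1$ at leaf pairs, and $y\ge1-n$ everywhere.

Call a pair *marked* if it has a discordant child edge. Call it *dirty* if it or one of its descendants is marked, and *clean* otherwise. At an unmarked event, $y$ is the mean of the children's values, and a crossing requires these values to have opposite signs. So clean pairs have $y\ge1$ and are not crossings.

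Call a dirty pair *special* if it is marked or has two dirty children. The minimal dirty pairs are marked, so there are at most $2K$ special pairs. Every other dirty pair is unmarked and has one dirty and one clean child. The dirty pairs therefore split into at most $2K$ upward paths $e_0,e_1,\dots$, in which only $e_0$ is special.

Along such a path, $y(e_{i+1})\ge(y(e_i)+1)/2$. Hence $y(e_i)\ge1-n2^{-i}$. The pair $e_{i+1}$ can be a crossing only if $y(e_i)<0$, which requires $i<\log_2n$. So each path contains at most $1+\lceil\log_2n\rceil$ crossings. ∎

Fix a species order. A signing *respects* it if it gives the correct sign to every pair of leaves in different species. No transitivity is required. By Lemma 6, the minimum cost of such a signing is a lower bound on the FTT optimum.

### 7.1 The algorithm for a fixed species order

We use the two-stack arrangement of [6], but choose the stacks by Fitch's parsimony method [4].

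For each species $s$, compute a labelling $f_s:V(T)\to\{\pm1\}$. Leaves in species left of $s$ must have label $-1$, and leaves in species right of $s$ must have label $+1$. Leaves in $s$ are unconstrained. A *change* is an edge of $T$ whose ends have different labels. We require $f_s$ to minimize the number of changes in every subtree $T(v)$ simultaneously.

Such a labelling can be found in linear time. Let $c_v(\epsilon)$ be the minimum number of changes in $T(v)$ when $v$ has label $\epsilon$. For inner vertices,
$$c_v(\epsilon)=\sum_{v'\text{ child of }v}\min\{c_{v'}(\epsilon),\,1+c_{v'}(-\epsilon)\}.$$
Working downwards, give each vertex $v$ a label that minimizes $c_v$, preferring its parent's label in a tie. Since the finite costs are integers, these choices attain the minima in the recurrence. So the labelling is optimal on every subtree.

Within species $s$, arrange the maximal pure subtrees $T(v)$ as follows. First list those with $f_s(v)=-1$ by increasing $h(p(v))$. Then list those with $f_s(v)=+1$ by decreasing $h(p(v))$. Order each subtree internally with all clades consecutive. This gives an admissible order $\pi^*$.

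**Lemma 13.** If a signing $\sigma$ of cost $K$ respects the species order, then some signing of cost at most $7K$ extends $\pi^*$.

*Proof.* **Chains.** Select one child edge at each pure inner vertex. This partitions the pure vertices into upward paths, called *chains*, one starting at each leaf $a$. Let $\hat a$ be the top of the chain of $a$, and let $t_a=h(p(\hat a))$. Exactly one vertex of the chain is alive at each time in $[0,t_a)$.

Let $s$ be the species of $a$. Let $U_a$ be the union of the trees $T(w)$ over all $w\ne\hat a$ alive just before $t_a$. Define two counts:

- $F_a$ is the number of changes of $f_s$ in $U_a$.
- $K_a$ is the number of $\sigma$-discordant edges whose lower pair contains a vertex of the chain of $a$.

A pair meets at most two chains, so $\sum_aK_a\le2K$.

We claim that $F_a\le K_a$. For $v\in U_a$, let $a_v$ be the chain vertex alive at time $h(v)$, and put $g(v)=\sigma(v,a_v)$. This labelling satisfies the leaf constraints of $f_s$.

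Each change of $g$, on an edge from $v$ to $p(v)$, yields a discordant edge on the pair-forest path from $\{v,a_v\}$ to $\{p(v),a_{p(v)}\}$. The lower pair of every edge on this path consists of $v$ and a chain vertex. So different changes yield different edges, and $g$ has at most $K_a$ changes. Since $f_s$ is optimal on each component of $U_a$, the claim follows.

**The new signing.** Define $\sigma'$ as follows.

- On two pure vertices, use their order in $\pi^*$.
- For $v$ mixed and $w$ pure of species $s$, put $\sigma'(v,w)=f_s(v)$.
- On two mixed vertices, keep $\sigma$.

Then $\sigma'$ extends $\pi^*$. Consider the forest edge from an event $(u,w)$ to $\{v,w\}$, where $v$ is a child of $u$. If $u$ is pure, this edge is concordant. So assume that $u$ is mixed.

*Case 1: $w$ is pure, of species $s$.* We have $\sigma'(u,w)=f_s(u)$. We also have $\sigma'(v,w)=f_s(v)$, for one of three reasons.

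- If $v$ is mixed, this is the definition.
- If $v$ is pure of another species, then $f_s$ is constant on $T(v)$ by optimality.
- If $v$ is pure of species $s$, then $T(v)$ is a maximal pure subtree. Its parent $u$ is lower than the parent of the maximal pure subtree containing $w$. The construction of $\pi^*$ therefore puts $v$ on side $f_s(v)$ of $w$.

So the edge is discordant only if $uv$ is a change of $f_s$. Let $a$ be the leaf whose chain contains $w$. Then $uv$ lies in $U_a$, and $a$ and $u$ determine $w$. This case contributes at most $\sum_aF_a\le2K$.

*Case 2: $w$ is mixed.* Now $\sigma'(u,w)=\sigma(u,w)$. At most $K$ edges in this case were already discordant under $\sigma$. For any other discordant edge, $\sigma'(v,w)\neq\sigma(v,w)$. Then $v$ is pure, say of species $s$, so $v=\hat a$ for a leaf $a$ with $t_a=h(u)$. Moreover, $\sigma(w,\hat a)\ne f_s(w)$.

Since $w$ is mixed, $T(w)$ has a leaf $b$ outside $s$, and $\sigma(b,a)=f_s(b)$. Hence either $f_s$ has a change in $T(w)$, or the pair-forest path from $\{b,a\}$ to $\{w,\hat a\}$ has a $\sigma$-discordant edge. Every pair on that path consists of a vertex of $T(w)$ and a vertex of the chain of $a$.

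For fixed $a$, the trees $T(w)$ are distinct components of $U_a$. So at most $F_a+K_a$ vertices $w$ arise. This case contributes at most $K+\sum_a(F_a+K_a)\le5K$.

The two cases together give at most $7K$. ∎

Applying Lemma 6 to an optimal order, and then Lemmas 13 and 12, gives
$$\operatorname{cr}(\pi^*)\le14(1+\lceil\log_2n\rceil)\,\mathrm{OPT}.$$
This proves the claim for FTT.

### 7.2 Choosing the species order

We encode the flips of $S$ as a cut problem, a connection familiar from tanglegrams [2]. Min UnCut asks for a bipartition of a graph that minimizes the number of uncut edges. On $N$-vertex graphs it has a randomized polynomial-time $O(\sqrt{\log N})$-approximation [1].

Introduce one sign variable for each inner node of $S$, specifying the order of its children. The sign of a pair of leaves in different species is then plus or minus the variable of the lowest common ancestor of those species. Introduce a separate variable for every other pair.

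Concordance of a pair-forest edge is now an equation $y=\pm y'$. Assignments to the variables correspond exactly to species orders together with signings that respect them. The number of violated equations is the cost of the signing. By Lemma 6, its minimum is at most the VTT optimum.

Represent $y=-y'$ by an edge, and $y=y'$ by a path of length two through a new vertex. This gives an equivalent Min UnCut instance of size $O(n^2)$. By [1], we find a species order that is respected by a signing of cost $O(\sqrt{\log n})\cdot\mathrm{OPT}$. By Lemmas 13 and 12, the algorithm of Section 7.1 turns it into a drawing with $O(\log^{3/2}n)\cdot\mathrm{OPT}$ crossings. ∎
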